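\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\MM{{\mathbb M}}
\newcommand\pM{{\partial\MM}}
\newcommand\PP{\mathcal P}
\newcommand\OO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cb{\bullet}
\newcommand\ow{\overline w}
\newcommand\oz{\overline z}
\newcommand\rtm{{\rho\otimes\mu}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\Ho[1]{H_{\overline{#1}}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Short proofs on the Kepler manifold]{Short proofs of the kernel formula,
the TYZ expansion and the Hankel cut-off on the Kepler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

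\begin{abstract}
We give short, self-contained proofs of the three main theorems of
Bommier-Hato, Engli\v s and Youssfi on Bergman spaces over the Kepler manifold.
The reproducing kernels are found by polarization, the Tian-Yau-Zelditch
expansion is a single residue, and the Schatten class cut-off for Hankel
operators comes from Bessel's inequality. No spherical harmonics, representation
theory or asymptotics of special functions are used.
\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge2$ and write $z\cb w=\sum_j z_jw_j$ for $z,w\in\CC^{n+1}$.
The Kepler manifold, its unit ball and its unit sphere are
$$ \HH=\{z\neq0: z\cb z=0\},\quad \MM=\{z\in\HH:|z|<1\},\quad
 \pM=\{z\in\HH:|z|=1\}. $$
The points of $\pM$ are the vectors $(a+ib)/\sqrt2$ with $a,b\in\RR^{n+1}$
orthonormal. Hence $SO(n+1,\RR)$ is transitive on $\pM$, and $\HH$ is connected.
Let $\mu$ be the $O(n+1,\RR)$-invariant probability measure on $\pM$. Being
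unique, it is also preserved by $z\mapsto e^{i\theta}z$.

Given a finite Borel measure $\rho\ne0$ on $(0,\infty)$, put
$$ R=\sup\operatorname{supp}\rho\in(0,\infty],\qquad
 q_k=\int_0^\infty t^k\,d\rho(t)\in(0,\infty], $$
and let $\rtm$ be the image of the product measure under
$(t,\zeta)\mapsto t\zeta$. The Bergman space $A^2_\rtm$ consists of the
holomorphic functions on $R\MM$ (on $\HH$, if $R=\infty$) that lie in
$L^2(\rtm)$. Should $\rho$ have an atom at $R$, then $f(R\,\cdot)$ stands for
the $L^2(\mu)$-limit of $f(t\,\cdot)$ as $t\nearrow R$, which is required to
exist, as for Hardy spaces.

Bommier-Hato, Engli\v s and Youssfi \cite{BEY} proved three main theorems about
these spaces. Our purpose is to prove all three more simply. The first one
identifies the reproducing kernel. Set
\begin{equation}\label{eN}
 N(l)=\binom{l+n-1}{n-1}+\binom{l+n-2}{n-1},\qquad
 G(t)=\sum_{l=0}^\infty N(l)t^l=\frac{1+t}{(1-t)^n}.
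\end{equation}

\begin{theorem}\label{tA}
$A^2_\rtm$ is a Hilbert space with reproducing kernel
$$ K(z,w)=\sum_{l=0}^\infty\frac{(z\cb\ow)^l}{d_l},\qquad
 d_l=\frac{q_{2l}}{N(l)},\qquad z,w\in R\MM, $$
where terms with $q_{2l}=\infty$ are omitted.
\end{theorem}

The proof in \cite{BEY} draws on spherical harmonics, the Funk-Hecke theorem and
a homogeneous expansion from \cite{MY}. Engli\v s and Upmeier \cite{EU}, who
extended the formula to Jordan-Kepler manifolds, use Schur orthogonality and the
normality of the Kepler variety. We use only the classical observation,
going back at least to Rawnsley \cite{Raw}, that a transitive symmetry group
determines a kernel on the diagonal, and hence everywhere. Applied to all
degrees of homogeneity, negative ones included, it also disposes of the
singularity at the origin.

The second theorem is the Tian-Yau-Zelditch (TYZ) expansion for the K\"ahler
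potential $|z|^{2m}$. Let $\delta_m=1$ for $m\ge\frac14$ and
$\delta_m=1-\cos2\pi m$ for $0<m<\frac14$.

\begin{theorem}\label{tB}
For $c,m,s>0$, let $K_s$ be the kernel belonging to
$d\rho(t)=2cm\,e^{-st^{2m}}t^{2mn-1}\,dt$. There are constants $b_j=b_j(m,n)$,
with
$$ b_0=1,\qquad b_1=\frac{(1-n)(mn-n+1)}{2m}, $$
such that
\begin{equation}\label{eTYZ}
 e^{-s|z|^{2m}}K_s(z,z)=\frac{2m^n}{(n-1)!\,c}\,s^n
 \sum_{j=0}^{n-1}\frac{b_j}{s^j|z|^{2mj}}+R_s(z),
\end{equation}
where, for every $0<\delta<\delta_m$ and some $C=C(c,m,n,\delta)$,
\begin{equation}\label{eR}
 |R_s(z)|\le C|z|^{-2mn}e^{-\delta s|z|^{2m}}
 \qquad\text{for all }s>0,\ z\in\HH.
\end{equation}
\end{theorem}

In particular $R_s(z)=O(e^{-\delta s|z|^{2m}})$ as $s\to+\infty$, which is the
assertion of \cite{BEY}, and this holds uniformly for $z$ away from the origin.
The case $m=\frac12$ is due to Gramchev and Loi \cite{GL}, whose proof rests on
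Fa\`a di Bruno's formula. In \cite{BEY}, $K_s$ is written as a differential
operator applied to a Mittag-Leffler function. The asymptotics of that function
and their termwise differentiability are quoted, and the derivatives are then
evaluated by a recursion and the Leibniz rule. An induction on derivatives
also appears in \cite[\S6]{EU}.

Our proof differentiates no asymptotic expansion and quotes none. The Laplace
transform of $K_s(z,z)/s$ in $s$ is an elementary function, and \eqref{eTYZ}
results from moving one vertical line across one pole. Contour shifting is, of
course, the traditional way to treat the Mittag-Leffler function
\cite[\S18.1]{Erd}, and the Laplace transform in question is a sum of two of the
kind familiar for Prabhakar's three-parameter function (see \cite{GG}). The
saving comes from applying this method to the whole kernel at once, through the
generating function~$G$.

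For the third theorem, let $A^2(\MM)$ be the space $A^2_\rtm$ with
$d\rho(t)=t^{2n-1}\,dt$ on $(0,1)$, and let $P$ be the orthogonal projection of
$L^2(\rtm)$ onto it. For $g\in A^2(\MM)$, the Hankel operator
$\Ho gf=(I-P)(\overline gf)$ is defined at least for polynomials $f$. We write
$\Ho g\in\cS^p$ if it extends to an operator in the Schatten class $\cS^p$.
Polynomials are always regarded as functions on~$\HH$.

\begin{theorem}\label{tC}
For $p>0$, each of the following statements implies all the others:
\begin{itemize}
\item[(i)] $\Ho g\in\cS^p$ for some nonconstant $g\in A^2(\MM)$;
\item[(ii)] $\Ho g\in\cS^p$ for some homogeneous polynomial $g\neq0$ of positive
degree;
\item[(iii)] for some $k\ge1$, $\Ho g\in\cS^p$ whenever $g$ is a
$k$-homogeneous polynomial;
\item[(iv)] $p>2n$;
\item[(v)] $\Ho g\in\cS^p$ whenever $g$ is a polynomial.
\end{itemize}
\end{theorem}

The model for this result is the cut-off on the ball of $\CC^n$ \cite{AFJP};
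see \cite{CY} for a version for spherical operator tuples. The proof in
\cite{BEY}, given for $p\ge1$, passes from (i) to (ii) by a Bochner integral in
$\cS^p$, to (iii) by irreducibility, and to (iv) by second order asymptotics of
eigenvalues. We go directly from (i) to (iv), by a truncation argument in the
spirit of the Berger-Shaw theorem \cite{BS}. For (iv)$\implies$(v) we keep the
eigenvalue computation of \cite{BEY}, but need it only for linear symbols and
only as an upper bound.

Theorems \ref{tA}, \ref{tB} and \ref{tC} are proved in Sections 2, 3 and 4,
respectively. The last two sections are independent of each other.

\section{Reproducing kernels}
For $l\in\ZZ$, let $\OO_l$ be the space of holomorphic functions on $\HH$ with
$f(\lambda z)=\lambda^lf(z)$ for all $\lambda\in\CC\setminus\{0\}$, equipped
with the norm $\|\cdot\|_\mu$ of $L^2(\mu)$. For $l\ge0$, let
$\PP_l\subset\OO_l$ be the subspace of $l$-homogeneous polynomials.

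\begin{lemma}\label{lK}
If $l<0$, then $\OO_l=\{0\}$. If $l\ge0$, then $\OO_l=\PP_l$, and this space has
dimension $N(l)$ and reproducing kernel $N(l)(z\cb\ow)^l$.
\end{lemma}

\begin{proof}
The unit ball of $\OO_l$ for the norm $\max_\pM|f|$ is compact by Montel's
theorem, so $D=\dim\OO_l$ is finite. The kernel of $\OO_l$ is
$k(z,w)=\sum_{j=1}^De_j(z)\overline{e_j(w)}$, for any orthonormal basis $(e_j)$.
As $O(n+1,\RR)$ acts unitarily on $\OO_l$ and transitively on $\pM$, the
function $k(z,z)$ is constant on $\pM$. Its $\mu$-integral is $D$, so
$$ k(z,z)=D\,(z\cb\oz)^l,\qquad z\in\HH. $$
Now we polarize: since $\HH$ is connected, a function on $\HH\times\HH$ that is
holomorphic in $z$ and antiholomorphic in $w$ is determined by its values on the
diagonal. For $l<0$ this gives $(z\cb\ow)^{-l}k(z,w)=D$, and the choice $w=\oz$
shows that $D=0$. For $l\ge0$ it gives $k(z,w)=D(z\cb\ow)^l$. The functions
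$k(\cdot,w)$ span $\OO_l$, so $\OO_l=\PP_l$.

Finally, by the relation $z_{n+1}^2=-z_1^2-\dots-z_n^2$, every element of
$\PP_l$ has the form $u+z_{n+1}v$, with $u,v$ homogeneous polynomials in
$z_1,\dots,z_n$ of degrees $l$ and $l-1$. This form is unique, because $\HH$ is
invariant under $z_{n+1}\mapsto-z_{n+1}$ and projects onto
$\CC^n\setminus\{0\}$. Thus $D=N(l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
Let $f$ be holomorphic on $R\MM$. The Laurent coefficients
$$ f_l(z)=\frac1{2\pi i}\int_{|\lambda|=r}f(\lambda z)\,
 \frac{d\lambda}{\lambda^{l+1}},\qquad 0<r<R/|z|, $$
belong to $\OO_l$. By the lemma and Cauchy's estimates, $f=\sum_{l\ge0}f_l$
locally uniformly, with $f_l\in\PP_l$. Invariance under $z\mapsto e^{i\theta}z$
makes the $\PP_l$ mutually orthogonal in $L^2(\mu)$. Hence
$\int|f(t\zeta)|^2\,d\mu(\zeta)=\sum_lt^{2l}\|f_l\|_\mu^2$, and
\begin{equation}\label{eP}
 \|f\|^2:=\int|f|^2\,d(\rtm)=\sum_{l=0}^\infty q_{2l}\|f_l\|_\mu^2
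 \qquad(\text{with }\infty\cdot0=0).
\end{equation}
Conversely, take any $f_l\in\PP_l$ for which this sum is finite, say equal to
$M^2$. For $0<r<R$ we have $q_{2l}\ge r^{2l}\rho([r,\infty))>0$, so the lemma
yields
$$ |f_l(z)|^2\le N(l)|z|^{2l}\|f_l\|_\mu^2
 \le \frac{M^2}{\rho([r,\infty))}\,N(l)\Big(\frac{|z|}r\Big)^{2l}. $$
Therefore $\sum f_l$ converges locally uniformly on $R\MM$ to an element of
$A^2_\rtm$, and point evaluations are bounded. So $A^2_\rtm$ is the Hilbert sum
of those $\PP_l$ with $q_{2l}<\infty$, normed by $q_{2l}^{1/2}\|\cdot\|_\mu$.
Its kernel is the sum of their kernels $N(l)(z\cb\ow)^l/q_{2l}$.
\end{proof}

\section{TYZ expansions}
We shall use Laplace's formula
\begin{equation}\label{eL}
 \frac{x^{u-1}}{\Gamma(u)}=\frac1{2\pi i}\int_{\Re\zeta=2}
 e^{x\zeta}\zeta^{-u}\,d\zeta,\qquad x>0,\ u>1,
\end{equation}
which is Fourier inversion applied to
$\int_0^\infty e^{-\zeta x}x^{u-1}\,dx=\Gamma(u)\zeta^{-u}$. Powers of $\zeta$
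are principal values in the half-plane $\Re\zeta>0$.

\begin{proof}[Proof of Theorem~\ref{tB}]
The substitution $y=st^{2m}$ gives $q_{2l}=c\,\Gamma(n+l/m)\,s^{-n-l/m}$.
With $x=s|z|^{2m}$, Theorem~\ref{tA} therefore reads
\begin{equation}\label{eF}
 K_s(z,z)=\frac{s^nx^{1-n}}c\,F(x),\qquad
 F(x)=\sum_{l=0}^\infty N(l)\,\frac{x^{n+l/m-1}}{\Gamma(n+l/m)}.
\end{equation}
Apply \eqref{eL} to each term and sum by means of \eqref{eN}:
$$ F(x)=\frac1{2\pi i}\int_{\Re\zeta=2}e^{x\zeta}\Phi(\zeta)\,d\zeta,\qquad
 \Phi(\zeta)=\zeta^{-n}G(\zeta^{-1/m})
 =\frac{1+\zeta^{-1/m}}{\zeta^n(1-\zeta^{-1/m})^n}. $$
The interchange of sum and integral is justified because $n\ge2$ and
$|\zeta^{-n-l/m}|\le2^{-l/m}|\zeta|^{-n}$ on the line.

In the right half-plane, $\Phi$ is meromorphic and $O(|\zeta|^{-n})$ at
infinity. Its poles are the points $e^{2\pi imk}$ with $k\in\ZZ$ and
$|mk|<\frac14$, so $\zeta=1$ is the only one with $\Re\zeta>1-\delta_m$. For
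$0<\eta<\delta_m$ we may thus move the line to $\Re\zeta=1-\eta$, where $\Phi$
is integrable, and we obtain
\begin{equation}\label{eRes}
 \Big|F(x)-\Res_{\zeta=1}e^{x\zeta}\Phi(\zeta)\Big|\le C_\eta e^{(1-\eta)x}
 \qquad\text{for all }x>0.
\end{equation}

It remains to read off the residue. For $\zeta=1+v$,
$$ 1+\zeta^{-1/m}=2\Big(1-\frac v{2m}+\cdots\Big),\qquad
 1-\zeta^{-1/m}=\frac vm\Big(1-\frac{m+1}{2m}\,v+\cdots\Big). $$
Hence $\Phi(1+v)=2m^nv^{-n}\sum_{j\ge0}\beta_jv^j$, where $\beta_0=1$ and
$$ \beta_1=-\frac1{2m}-n+\frac{n(m+1)}{2m}=-\frac{mn-n+1}{2m}. $$
Multiplying by $e^{x\zeta}=e^xe^{xv}$, we find
$$ \Res_{\zeta=1}e^{x\zeta}\Phi(\zeta)
 =\frac{2m^n}{(n-1)!}\,e^x\sum_{j=0}^{n-1}b_jx^{n-1-j},\qquad
 b_j:=\frac{(n-1)!}{(n-1-j)!}\,\beta_j. $$
Together with \eqref{eF} and \eqref{eRes}, this is \eqref{eTYZ}, with $b_0=1$,
$b_1=(n-1)\beta_1$ and
$$ |R_s(z)|\le c^{-1}C_\eta\,s^nx^{1-n}e^{-\eta x}
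 =c^{-1}C_\eta\,|z|^{-2mn}\,xe^{-\eta x}. $$
Choosing $\eta\in(\delta,\delta_m)$ gives \eqref{eR}.
\end{proof}

For $m=\frac12$, the expansion in \cite{GL} is one term shorter than
\eqref{eTYZ}. In \cite{BEY} this is deduced from the Chu-Vandermonde identity.
Here it is visible at once: for this $m$, the function
$\Phi(\zeta)=(1+\zeta^{-2})(\zeta-\zeta^{-1})^{-n}$ is the derivative of
$(\zeta-\zeta^{-1})^{1-n}/(1-n)$, so it has no residue, and $b_{n-1}=0$.

\begin{example}
For $n=2$ and $m=c=1$ one has $N(l)=2l+1$ and $F(x)=(2x-1)e^x+1$. Thus
$b_1=-\frac12$ and $R_s(z)=s|z|^{-2}e^{-s|z|^2}$. This is unbounded as $z\to0$,
so the factor $|z|^{-2mn}$ in \eqref{eR} cannot simply be dropped.
\end{example}

\section{Hankel operators}
Now $q_{2l}=1/(2l+2n)$. Let $Q_L$ be the orthogonal projection of $A^2(\MM)$
onto $\PP_0\oplus\dots\oplus\PP_L$, and let $\|\cdot\|_p$ denote the norm of
$\cS^p$. By \eqref{eN}, $N(l)$ is a polynomial in $l$ of degree $n-1$, so
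$\operatorname{rank}Q_L=O(L^n)$.

\begin{lemma}\label{lH}
If $g=\sum_{k\ge1}g_k\in A^2(\MM)$ has no constant term, then
$$ \|\Ho gQ_L\|_2^2\ge N(L)\,\|g\|^2/q_0\qquad\text{for all }L\ge0. $$
\end{lemma}

\begin{proof}
Let $e,e'$ run through an orthonormal basis of $A^2(\MM)$ made of homogeneous
polynomials. Then
$$ \|\Ho ge\|^2=\|\overline ge\|^2-\|P(\overline ge)\|^2
 =\|ge\|^2-\sum_{e'}|\spr{e,ge'}|^2, $$
and $\spr{e,ge'}=0$ unless $\deg e'<\deg e$. Sum over all $e$ of degree at most
$L$, and apply Bessel's inequality to each $ge'$:
$$ \|\Ho gQ_L\|_2^2\ge\sum_{\deg e\le L}\|ge\|^2-\sum_{\deg e'<L}\|ge'\|^2
 =\sum_{\deg e=L}\|ge\|^2. $$
By Lemma~\ref{lK}, $\sum_{\deg e=L}|e(z)|^2=N(L)|z|^{2L}/q_{2L}$. As in
\eqref{eP}, the right-hand side therefore equals
$$ \frac{N(L)}{q_{2L}}\int|g|^2|z|^{2L}\,d(\rtm)
 =N(L)\sum_k\frac{q_{2L+2k}}{q_{2L}}\,\|g_k\|_\mu^2 . $$
Since $q_{2L+2k}/q_{2L}\ge q_{2k}/q_0$, the claim follows from \eqref{eP}.
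\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
The implications (v)$\implies$(iii)$\implies$(ii)$\implies$(i) are trivial.

(i)$\implies$(iv) Suppose that $\Ho g\in\cS^p$ with $p\le2n$, so that
$\Ho g\in\cS^{2n}$. Subtracting a constant does not change $\Ho g$, so we may
assume $g_0=0$. Given $\varepsilon>0$, choose $B$ of finite rank with
$\|\Ho g-B\|_{2n}<\varepsilon$. By H\"older's inequality,
$$ \|\Ho gQ_L\|_2\le\|B\|_2
 +\varepsilon\,(\operatorname{rank}Q_L)^{\frac12-\frac1{2n}}
 \le\|B\|_2+C\varepsilon L^{(n-1)/2},\qquad L\ge1, $$
with $C$ depending only on $n$. As $n\ge2$, it follows that
$\|\Ho gQ_L\|_2^2=o(L^{n-1})=o(N(L))$. Lemma~\ref{lH} now forces $g=0$.

(iv)$\implies$(v) For a polynomial $h$, let $T_h$ be multiplication by $h$ on
$A^2(\MM)$, so that $T_h^*f=P(\overline hf)$. Write $T_j=T_{z_j}$. Then
$\Ho{z_j}^*\Ho{z_j}=T_j^*T_j-T_jT_j^*$, and both products preserve each $\PP_l$.
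Since $\sum_j|z_j|^2=|z|^2$, the operator $\sum_jT_j^*T_j$ acts on $\PP_l$ as
the scalar $q_{2l+2}/q_{2l}$. From $T_j^*K(\cdot,w)=\ow_jK(\cdot,w)$ we get
$$ \sum_jT_jT_j^*K(\cdot,w)=(\cdot\cb\ow)\,K(\cdot,w). $$
Compare the components of degree $l\ge1$, and recall that the functions
$(\cdot\cb\ow)^l$ span $\PP_l$. This shows that $\sum_jT_jT_j^*$ acts on $\PP_l$
as $d_l/d_{l-1}$. Hence $\sum_j\Ho{z_j}^*\Ho{z_j}$ acts on $\PP_l$ as
$$ \lambda_l=\frac{q_{2l+2}}{q_{2l}}
 -\frac{q_{2l}}{q_{2l-2}}\cdot\frac{N(l-1)}{N(l)}=O(1/l), $$
because all three quotients are $1+O(1/l)$. For $p>2n$ the series
$\sum_lN(l)\lambda_l^{p/2}$ converges, so every $\Ho{z_j}$ lies in $\cS^p$.
Finally, the identity
$$ \Ho{gh}=\Ho gT_h^*+(I-P)\,\overline g\,\Ho h $$
shows that the polynomials $g$ with $\Ho g\in\cS^p$ form an algebra. It contains
the constants and the $z_j$, and hence every polynomial.
\end{proof}

The inequality $q_0q_{2L+2k}\ge q_{2L}q_{2k}$ holds for every $\rho$ with $R=1$,
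as one sees by integrating $(t^{2L}-u^{2L})(t^{2k}-u^{2k})\ge0$ against
$d\rho(t)\,d\rho(u)$. So (i)$\implies$(iv) is valid for all such measures,
with no further assumption. The whole of Theorem~\ref{tC} holds as soon as, in
addition, $q_{2l+2}/q_{2l}=1+O(1/l)$. This includes the measures with
$q_{2l}=al^r(1+b/l+O(l^{-2}))$ considered in \cite[\S4]{BEY}.

\begin{thebibliography}{99}

\bibitem{AFJP} J. Arazy, S. Fisher, S. Janson, J. Peetre:
{\it Membership of Hankel operators on the ball in unitary ideals,\/}
J. London Math. Soc. (2) {\bf 43} (1991), 485--508.

\bibitem{BS} C.A. Berger, B.I. Shaw: {\it Selfcommutators of multicyclic
hyponormal operators are always trace class,\/} Bull. Amer. Math. Soc. {\bf 79}
(1973), 1193--1199.

\bibitem{BEY} H. Bommier-Hato, M. Engli\v s, E.-H. Youssfi: {\it Bergman
kernels, TYZ expansions and Hankel operators on the Kepler manifold,\/}
J. Funct. Anal. {\bf 271} (2016), 264--288; arXiv:1601.03721.

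\bibitem{CY} S. Chavan, D. Yakubovich: {\it Spherical tuples of Hilbert space
operators,\/} Indiana Univ. Math. J. {\bf 64} (2015), 577--612; arXiv:1401.0487.

\bibitem{EU} M. Engli\v s, H. Upmeier: {\it Reproducing kernel functions and
asymptotic expansions on Jordan-Kepler manifolds,\/} Adv. Math. {\bf 347}
(2019), 780--826; arXiv:1708.03388.

\bibitem{Erd} A. Erd\'elyi et al., {\it Higher transcendental functions,
vol.~III,\/} McGraw-Hill, New York, 1955.

\bibitem{GG} R. Garra, R. Garrappa: {\it The Prabhakar or three parameter
Mittag-Leffler function: theory and application,\/} Commun. Nonlinear Sci.
Numer. Simul. {\bf 56} (2018), 314--329; arXiv:1708.07298.

\bibitem{GL} T. Gramchev, A. Loi: {\it TYZ expansion for the Kepler
manifold,\/} Comm. Math. Phys. {\bf 289} (2009), 825--840.

\bibitem{MY} G. Mengotti, E.-H. Youssfi: {\it The weighted Bergman projection
and related theory on the minimal ball,\/} Bull. Sci. Math. {\bf 123} (1999),
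501--525.

\bibitem{Raw} J. Rawnsley: {\it Coherent states and K\"ahler manifolds,\/}
Quart. J. Math. Oxford (2) {\bf 28} (1977), 403--415.

\end{thebibliography}
\end{document}
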